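# Boundary traces of random walks on hyperbolic groups: the sharp moment condition and arbitrary conformal dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mathieu and Tokushige proved that a symmetric random walk on a hyperbolic group induces a regular Dirichlet form on the Gromov boundary, provided that the conformal dimension is less than 2 and the walk has a finite second moment. We prove that the form is regular *if and only if* the conformal dimension is less than 2 and the walk has a finite *first* moment. We then remove the assumption on the dimension. For every non-elementary hyperbolic group and every symmetric walk with a finite first moment, the form is regular on a quotient of the boundary that does not depend on the walk, and it is the trace of a reflecting random walk. If the first $\ell^2$-Betti number is positive, the quotient map is injective almost everywhere. Otherwise the form is trivial.

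## 1. Introduction

### 1.1 Setting

Let $\Gamma$ be a non-elementary hyperbolic group with identity $o$. Fix a finite symmetric generating set $S\not\ni o$, with word length $|\cdot|$, and put $\overline\Gamma=\Gamma\cup\partial\Gamma$. A *step law* is a symmetric probability measure $\mu$ whose support generates $\Gamma$. No moment condition is implied.

For $f:\Gamma\to\mathbb R$ write $\nabla_gf(x)=f(xg)-f(x)$ and
$$D(f)=\frac12\sum_{s\in S}\|\nabla_sf\|_2^2,\qquad \mathcal E_\mu(f)=\frac12\sum_{g\in\Gamma}\mu(g)\|\nabla_gf\|_2^2 .$$
Let $\mathcal D$ and $\mathcal F_\mu$ be the spaces on which these energies are finite.

The $\mu$-random walk $(X_n)$ started at $o$ converges almost surely to a point $X_\infty\in\partial\Gamma$. Let $\nu$ be the law of $X_\infty$, and put $Hu(x)=\int u(x\xi)\,d\nu(\xi)$. The *boundary form* of the walk is
$$B_\mu=\{u\in L^2(\partial\Gamma,\nu):Hu\in\mathcal F_\mu\},\qquad Q_\mu(u)=\mathcal E_\mu(Hu).$$
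This is the form $(\mathcal E^{\partial\Gamma,\mu},B_2(\mu))$ of [MT], where it is also written as a double integral against the Naïm kernel.

Let $J$ be the set of Ahlfors regular metrics on $\partial\Gamma$ that are quasisymmetric to a visual metric. The infimum of their dimensions is $\operatorname{Confdim}\partial\Gamma$. For $d\in J$ of dimension $q$, with Hausdorff measure $\mathcal H_d$, put
$$Q_d(u)=\iint\frac{(u(\xi)-u(\eta))^2}{d(\xi,\eta)^{2q}}\,d\mathcal H_d(\xi)\,d\mathcal H_d(\eta),\qquad B_d=\{u\in L^2(\mathcal H_d):Q_d(u)<\infty\}.$$

A Dirichlet form on a compact space $K$ is *regular* if the continuous functions in its domain are uniformly dense in $C(K)$ and dense in the domain for the form norm. A regular form has an associated symmetric Hunt process on $K$ [FOT].

### 1.2 Previous results

The best previous result that I know is due to Mathieu and Tokushige, following Kigami's work on trees [Ki].

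> **Theorem** ([MT, §§6, 8]). Suppose that $\operatorname{Confdim}\partial\Gamma<2$ and $\sum_g\mu(g)|g|^2<\infty$. Then $Q_\mu$ and all the $Q_d$ are regular on $\partial\Gamma$, and $Q_\mu$ is the trace of a reflecting random walk on $\overline\Gamma$.

Their proof uses the second moment to obtain $\mathcal E_\mu\asymp D$ [PSC]. It uses the dimension bound to obtain Lipschitz functions of finite energy, which are dense by a theorem of Costea [Co]. For walks with only a first moment, [MT] shows that $\nu$ is a smooth measure for the forms above, but does not prove regularity of $Q_\mu$.

Bourdon and Kleiner [BK] studied the algebra
$$\mathcal A=\{f\in C(\overline\Gamma):f|_\Gamma\in\mathcal D\}$$
and its $\ell^p$ analogues, and related separation of points by these algebras to the conformal dimension. Following them, write $\xi\sim\eta$ if $f(\xi)=f(\eta)$ for all $f\in\mathcal A$. This is a closed $\Gamma$-invariant equivalence relation. Put
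$$Z=\partial\Gamma/\!\sim,\qquad \widehat\Gamma=\overline\Gamma/\!\sim\ =\Gamma\cup Z,$$
and let $\pi$ be the quotient map. Both spaces are compact and metrizable.

On a general network one can use abstract compactifications, such as Kuramochi's [Ks], which a priori depend on the conductances. Gwynne and Sung [GS] construct reflected walks with values in the vertices together with a point at infinity, or together with the ends. They raise the possibility of using the Poisson boundary instead.

### 1.3 New results

**Theorem A.** *Let $\mu$ be any step law. Then $(Q_\mu,B_\mu)$ is a regular Dirichlet form on $L^2(\partial\Gamma,\nu)$ if and only if*
$$\operatorname{Confdim}\partial\Gamma<2\qquad\text{and}\qquad\sum_g\mu(g)|g|<\infty .$$

Let $R(g)=\sup\{(f(g)-f(o))^2:D(f)\le1\}$ be the free effective resistance between $o$ and $g$. Since $R(g)\le|g|$, a finite first moment implies
$$\sum_g\mu(g)R(g)<\infty.\tag{$*$}$$

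**Theorem B.** *Let $\Gamma$ have arbitrary conformal dimension. Let $\mu$ be a step law satisfying $(*)$, and let $d\in J$.*

1. *Continuous functions are dense in $B_\mu$ and in $B_d$. The forms $Q_\mu$ and $Q_d$ are regular Dirichlet forms on $L^2(Z,\pi_*\nu)$ and $L^2(Z,\pi_*\mathcal H_d)$ respectively.*
2. *If the first $\ell^2$-Betti number $b_1^{(2)}(\Gamma)$ vanishes, then $Z$ is a point and $B_\mu,B_d$ consist of constants. If $b_1^{(2)}(\Gamma)>0$, then $\pi^{-1}(\pi(\xi))=\{\xi\}$ for $\nu$-almost every and $\mathcal H_d$-almost every $\xi$. In that case the two $L^2$ spaces in (1) are the whole of $L^2(\partial\Gamma,\nu)$ and $L^2(\partial\Gamma,\mathcal H_d)$.*
3. *Let $\omega$ be a finite measure of full support on $\Gamma$. Then $(\mathcal E_\mu,\mathcal F_\mu\cap L^2(\omega))$ is a regular recurrent Dirichlet form on $L^2(\widehat\Gamma,\omega)$. Its Hunt process, started at $x\in\Gamma$, follows the $\mu$-walk with exponential holding times of mean $\omega(y)$ at $y$, until it hits $Z$. This happens in finite time, with hitting distribution $\pi_*(x\nu)$. The measure $\pi_*\nu$ is smooth, and the trace of the process with respect to it has Dirichlet form $(Q_\mu,B_\mu)$.*

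Thus, for walks with a first moment, a nontrivial boundary process exists exactly when $b_1^{(2)}(\Gamma)>0$. This covers groups of arbitrarily large conformal dimension, such as $A*\mathbb Z$ for any non-elementary hyperbolic group $A$.

The geometric input is the following theorem. For a graph $G$, let $\mathcal D_p(G)$ be the space of functions whose edge gradient $df$ is $p$-summable. Call $f\in\mathcal D_p(G)$ a *minimizer* if, for some finite nonempty set $K$, it minimizes $\|df\|_p$ among all functions with the same values on $K$.

**Theorem C.** *Let $G$ be a connected, locally finite, Gromov hyperbolic graph, and let $1<p<\infty$. Every minimizer extends continuously to $G\cup\partial G$. Consequently, the functions that extend continuously are dense in $\mathcal D_p(G)$.*

In the terminology of [BK], continuous first $\ell^p$-cohomology is therefore dense in first $\ell^p$-cohomology, including when $p$ is at or below the conformal dimension.

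Finally, the first moment in Theorem B cannot be replaced by any smaller power moment.

**Proposition D.** *Suppose that $b_1^{(2)}(\Gamma)>0$. There are step laws $\mu',\mu''$ with finite moments of every order $\alpha<1$ such that:*

- *$B_{\mu'}$ consists of constants;*
- *$B_{\mu''}$ contains nonconstant functions, but no nonconstant continuous function.*

The proof of Theorem C adapts Lebesgue's classical argument that monotone functions with finite Dirichlet integral in the plane are continuous. It uses the method of random paths [LP]. The comparison of forms in [MT] is replaced by electrical reciprocity and by the finiteness of von Neumann dimension [Lü].

### 1.4 Results used from the literature

Besides basic hyperbolic geometry and Dirichlet form theory, we use the following.

**(F1)** [Ka, Wo] For every step law, $X_n$ converges almost surely to $\partial\Gamma$. The measure $\nu$ is stationary and has full support. In particular $x\nu\le C_x\nu$ for each $x\in\Gamma$. For $u\in C(\partial\Gamma)$, the function $Hu$ extends continuously to $\overline\Gamma$ with boundary values $u$. If $\mu$ has finite entropy and a finite logarithmic moment, every bounded harmonic function is $Hu$ for some $u\in L^\infty(\nu)$.

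**(F2)** By nonamenability and Kesten's theorem, the Markov operator $P$ of $\mu$ has norm $r_\mu<1$ on $\ell^2(\Gamma)$. Hence $\mu^{*n}(x)\le r_\mu^n$.

**(F3)** [BP; see also MT, §§4–5] For $d\in J$ there is a hyperbolic graph $G_d$ of bounded degree, quasi-isometric to $\Gamma$ by a map inducing the identity of $\partial\Gamma$. Taking limits along geodesic rays gives a surjection $\mathcal D_2(G_d)\to B_d$, bounded for the energy seminorms. Averaging over balls gives a right inverse, which sends continuous functions to functions continuous on $G_d\cup\partial\Gamma$. In particular,
$$B_d\cap C(\partial\Gamma)=\mathcal A|_{\partial\Gamma}.$$

**(F4)** [BK, Theorem 3.8] For a one-ended hyperbolic group $\Lambda$, the number $\operatorname{Confdim}\partial\Lambda$ is the infimum of the $p$ for which $C(\overline\Lambda)\cap\mathcal D_p(\Lambda)$ separates the points of $\partial\Lambda$.

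In general, $\Gamma$ splits over finite groups with quasiconvex vertex groups that are finite or one-ended. Its conformal dimension is the maximum of those of the one-ended vertex groups, or $0$ if there are none [CM, Theorem 1.3].

**(F5)** [BV, Lü] The Hilbert $\Gamma$-module $\mathcal D/\mathbb R$ has von Neumann dimension $1+b_1^{(2)}(\Gamma)$. It contains $\ell^2(\Gamma)$ as a closed submodule of dimension $1$. Thus $b_1^{(2)}(\Gamma)=0$ if and only if $\mathcal D=\ell^2(\Gamma)+\mathbb R$.

## 2. Continuity of minimizers

Let $G$ be as in Theorem C, with distance $|x-y|$ and base point $o$. Its Gromov products satisfy
$$(x|w)_z\ge\min\{(x|y)_z,(y|w)_z\}-\delta,\qquad (x|o)_z+(x|z)_o=|o-z|.\tag{2.1}$$
Fix $\varepsilon>0$ with $e^{\varepsilon\delta}\le\sqrt2$. For each vertex $z$, the standard chain construction [BS, §2.2] gives a metric $\rho_z$ on the vertices with
$$\tfrac14e^{-\varepsilon(x|y)_z}\le\rho_z(x,y)\le e^{-\varepsilon(x|y)_z}\qquad(x\ne y).\tag{2.2}$$
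The completion for $\rho:=\rho_o$ is $G\cup\partial G$. A function $f$ extends continuously to it if and only if $f(x)-f(y)\to0$ as $(x|y)_o\to\infty$.

Let $E_n(z)$ be the set of edges joining the spheres of radii $n$ and $n+1$ about $z$. For $f\in\mathcal D_p(G)$ put
$$\Lambda_f(z)=\sum_{n\ge0}e^{-\varepsilon n/p}\|df\|_{\ell^p(E_n(z))}.$$
Then
$$\Lambda_f(z)\le C\|df\|_p,\qquad \Lambda_f(z)\to0\ \text{ as }|o-z|\to\infty.\tag{2.3}$$
The second statement follows from dominated convergence, since each term tends to $0$.

**Lemma 2.1.** *Let $\gamma$ be any edge path from $x$ to $y$, and suppose that $(x|y)_z\le r$. Then*
$$\min_{w\in\gamma}|f(w)-f(z)|\le C_r\Lambda_f(z),\qquad C_r=(16e^{\varepsilon r})^{1/p}.$$

*Proof.* If $x=y$, then $|z-x|\le r$, and we sum $|df|$ along a geodesic from $z$ to $x$.

Otherwise put $\ell=\rho_z(x,y)\ge e^{-\varepsilon r}/4$. For $0<t\le\ell$, let $w_t$ be the first vertex of $\gamma$ with $\rho_z(x,w_t)\ge t$. Its predecessor $w'$ satisfies $\rho_z(x,w')<t$ and $(w'|w_t)_z\ge|z-w_t|-1$. Hence
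$$0\le\rho_z(x,w_t)-t\le e^{-\varepsilon(|z-w_t|-1)}.$$

Fix a geodesic from $z$ to each vertex of $\gamma$. Choose $t$ uniformly in $(0,\ell]$, and let $\theta(a)$ be the probability that the geodesic to $w_t$ uses the edge $a$.

Suppose that it uses $a\in E_n(z)$, and let $b$ be the endpoint of $a$ farther from $z$. Then $|z-w_t|\ge n+1$ and $(b|w_t)_z=n+1$. It follows that $|t-\rho_z(x,b)|\le2e^{-\varepsilon n}$. Therefore
$$\theta(a)\le4e^{-\varepsilon n}/\ell\le16e^{\varepsilon(r-n)}.$$
Also $\sum_{a\in E_n(z)}\theta(a)\le1$, since a geodesic from $z$ uses at most one edge of $E_n(z)$. Hölder's inequality gives
$$\mathbb E|f(w_t)-f(z)|\le\sum_n\sum_{a\in E_n(z)}\theta(a)|df(a)|\le\sum_n\Big(\sum_{a\in E_n(z)}\theta(a)|df(a)|^p\Big)^{1/p}\le C_r\Lambda_f(z).\qquad\square$$

**Lemma 2.2.** *If $f$ is a minimizer for the set $K$, then for every $t$, every connected component of $\{f>t\}$ or of $\{f<t\}$ meets $K$.*

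*Proof.* Suppose that a component $U$ misses $K$, and replace $f$ by $t$ on $U$. No edge difference increases in absolute value. The differences on edges leaving $U$ decrease strictly, and such edges exist because $G$ is connected. This contradicts minimality. $\square$

**Proof of Theorem C.** Let $f$ be a minimizer for $K\subset B(o,k)$. Suppose that $(x|y)_o\ge m$, with $m$ an integer. Let $z$ be the vertex at distance $m$ from $o$ on a geodesic $[o,x]$. By (2.1), $(x|o)_z=0$ and $(y|o)_z\le\delta$. Hence
$$(x|a)_z\le r\quad\text{and}\quad(y|a)_z\le r\qquad\text{for all }a\in K,\quad\text{where }r=k+\delta.$$

For any $t<f(x)$, Lemma 2.2 gives a path from $x$ to $K$ on which $f>t$. Lemma 2.1 then gives $f(z)\ge t-C_r\Lambda_f(z)$. Arguing in the same way for $t>f(x)$, we obtain $|f(x)-f(z)|\le C_r\Lambda_f(z)$. The same holds for $y$. Thus
$$|f(x)-f(y)|\le2C_r\max_{|o-z|=m}\Lambda_f(z),$$
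which tends to $0$ as $m\to\infty$. So $f$ extends continuously.

Now let $f\in\mathcal D_p(G)$ be arbitrary. There is a minimizer $f_n$ among the functions equal to $f$ on $B(o,n)$: take a pointwise convergent subsequence of a minimizing sequence and apply Fatou's lemma. Let $E^n$ be the set of edges not contained in $B(o,n)$. Minimality gives $\|df_n\|_{\ell^p(E^n)}\le\|df\|_{\ell^p(E^n)}$. Hence
$$\|d(f-f_n)\|_p\le2\|df\|_{\ell^p(E^n)}\to0.\qquad\square$$

## 3. A common core for all walks satisfying $(*)$

We return to $\Gamma$ and take $p=2$. Let $\mathsf H=\mathcal D/\mathbb R$, with inner product $D(\cdot,\cdot)$. The left translations $\lambda_gf=f(g^{-1}\cdot)$ act unitarily on $\mathsf H$.

The *dipole* $v_{x,y}$ is defined, up to an additive constant, by
$$D(v_{x,y},f)=f(x)-f(y)\qquad(f\in\mathcal D).$$
Write $v_g=v_{g,o}$. Then $\lambda_xv_g=v_{xg,x}$ and $D(v_g)=R(g)$.

Let $V$ be the span of the dipoles and the constants. It has the following properties.

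- It is spanned by the constants and the $\lambda_xv_s$ with $x\in\Gamma$, $s\in S$, as one sees by summing along paths.
- It is dense in $\mathcal D$, because a function orthogonal to all dipoles is constant.
- It is contained in $\mathcal A$. Indeed, if $f$ agrees with $v_{x,y}$ at $x$ and $y$, then $D(v_{x,y},f-v_{x,y})=0$. So $v_{x,y}$ is a minimizer for $\{x,y\}$, and Theorem C applies.

**Lemma 3.1.** *For every $g\in\Gamma$ we have $\sum_{s\in S}\|\nabla_gv_s\|_2^2=2R(g)$. Consequently, $V\subset\mathcal F_\mu$ if and only if $(*)$ holds.*

*Proof.* For all $x\in\Gamma$,
$$\nabla_gv_s(x)=D(\lambda_xv_g,v_s)=D(v_g,\lambda_{x^{-1}}v_s)=\nabla_sv_g(x^{-1}).$$
Squaring and summing over $x$ and $s$ gives $2D(v_g)=2R(g)$. Thus $\sum_s\mathcal E_\mu(v_s)=\sum_g\mu(g)R(g)$. The second assertion follows because $\mathcal E_\mu$ is left invariant. $\square$

We have $\|\nabla_{gh}f\|_2\le\|\nabla_gf\|_2+\|\nabla_hf\|_2$, and the support of $\mu$ generates $\Gamma$. Hence $D\le C_\mu\mathcal E_\mu$ for every step law. By Fatou's lemma, $\mathcal F_\mu$ is a Hilbert space for the norm
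$$\|f\|_\mu^2=f(o)^2+\mathcal E_\mu(f).$$

**Proposition 3.2.** *If $(*)$ holds, then $V$ is dense in $\mathcal F_\mu$.*

*Proof.* We first recall why a linear isometry $T:\mathsf H\to\mathsf H$ commuting with $\lambda$ must be onto. For all $f$ we have $2D(f)=\sum_{x,s}D(f,\lambda_xv_s)^2$. Therefore
$$2\sum_sD(Tv_s)=\sum_{s,s',x}D(Tv_s,\lambda_xv_{s'})^2=\sum_{s,s',x}D(\lambda_{x^{-1}}v_s,T^*v_{s'})^2=2\sum_{s'}D(T^*v_{s'}).$$
The operator $TT^*$ is the orthogonal projection onto the range of $T$, and the identity says that $\sum_sD(v_s)=\sum_sD(TT^*v_s)$. So the range contains every $v_s$. Being closed and invariant, it equals $\mathsf H$.

Now let $\mathsf H_\mu=\mathcal F_\mu/\mathbb R$, with inner product $\mathcal E_\mu$. By Lemma 3.1 it contains $V/\mathbb R$. Let $\mathsf W$ be the closure of $V/\mathbb R$ in $\mathsf H_\mu$, and let $\iota:\mathsf W\to\mathsf H_\mu$ be the inclusion.

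The natural maps $\mathsf H_\mu\to\mathsf H$ and $\mathsf W\to\mathsf H$ are bounded, injective and equivariant. Both have dense range, since both ranges contain $V/\mathbb R$. Their polar decompositions therefore give equivariant unitaries $U_1:\mathsf H_\mu\to\mathsf H$ and $U_2:\mathsf W\to\mathsf H$.

The map $U_1\iota U_2^{-1}$ is an equivariant isometry of $\mathsf H$, so it is onto. Hence $\iota$ is onto. $\square$

*Remark.* A first moment does not imply $\mathcal E_\mu\asymp D$. On the free group $\langle a,b\rangle$, take a step law supported on $\langle a\rangle\cup\{b^{\pm1}\}$ with $\mu(a^n)\asymp|n|^{-1-\alpha}$ for $n\neq0$, where $1<\alpha<2$. Put $f(a^kw)=(1-|k|/N)_+$ when the reduced word $w$ does not begin with $a^{\pm1}$. Then $D(f)=2/N$, whereas $\mathcal E_\mu(f)\ge cN^{1-\alpha}$.

Density in energy does not by itself imply separation of boundary points, so we need one more argument.

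**Proposition 3.3.** *If $\xi,\eta\in\partial\Gamma$ and $\xi\not\sim\eta$, then some $v\in V$ satisfies $v(\xi)\ne v(\eta)$.*

*Proof.* By rescaling and truncating, choose $f\in\mathcal A$ equal to $1$ near $\xi$ and to $0$ near $\eta$. Take vertices $x_n\to\xi$ and $y_n\to\eta$. Let $u_n=v_{x_n,y_n}$, normalized by $u_n(o)=0$. For large $n$ we have $D(u_n,f)=1$.

If $\tilde u$ is the truncation of $u_n$ to an interval of length $M$, then
$$D(\tilde u)\le D(u_n,\tilde u)=\tilde u(x_n)-\tilde u(y_n)\le M.\tag{3.1}$$

Let $A$ be the set of endpoints of edges on which $df\ne0$. It accumulates at neither $\xi$ nor $\eta$. So there is $r$ such that $(w|x_n)_o\le r$ and $(w|y_n)_o\le r$ for all $w\in A$ and all large $n$.

We claim that these $u_n$ are uniformly bounded on $A$. Suppose that $w\in A$ and $u_n(w)>M>0$. By Lemma 2.2, $u_n$ attains its minimum at $y_n$, so $u_n(y_n)\le0$. The same lemma then gives a path from $w$ to $x_n$ on which $u_n>M$. The truncation of $u_n$ to $[0,M]$ equals $M$ on this path and vanishes at $o$. Lemma 2.1, (2.3) and (3.1) give $M\le C\sqrt M$, with $C$ independent of $n$ and $w$. Negative values are handled symmetrically. Thus $|u_n|\le M_0:=C^2$ on $A$.

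Let $\bar u_n$ be the truncation of $u_n$ to $[-M_0,M_0]$. For large $n$,
$$D(\bar u_n)\le2M_0,\qquad D(\bar u_n,f)=D(u_n,f)=1.$$
Suppose that no dipole separates $\xi$ from $\eta$. Then, for every $a\in\Gamma$,
$$u_n(a)=D(v_a,u_n)=v_a(x_n)-v_a(y_n)\to0.$$
So $d\bar u_n$ is bounded in $\ell^2$ and tends to $0$ pointwise, hence weakly. This contradicts $D(\bar u_n,f)=1$. $\square$

Put $\mathcal A_\mu=C(\overline\Gamma)\cap\mathcal F_\mu$. This is a subalgebra of $\mathcal A$, so its elements are continuous functions on $\widehat\Gamma$. It is stable under truncation, and it contains the constants and the finitely supported functions. Lemma 3.1, the two propositions and the Stone–Weierstrass theorem give the following.

**Corollary 3.4.** *If $(*)$ holds, then $\mathcal A_\mu$ is dense in $\mathcal F_\mu$ and uniformly dense in $C(\widehat\Gamma)$.*

## 4. Proof of Theorem B(1)

The next lemma is standard; compare [MT, §§5–6].

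**Lemma 4.1.** *Let $\mu$ be any step law and let $f\in\mathcal F_\mu$. Then $L_xf=\lim_nf(xX_n)$ exists almost surely and in $L^2$, and*
$$\|L_xf-f(x)\|_{L^2}\le C\,\mathcal E_\mu(f)^{1/2}.$$
*The function $\Pi f(x)=\mathbb E[L_xf]$ is $\mu$-harmonic. Moreover, $f-\Pi f\in\ell^2(\Gamma)$ and $\mathcal E_\mu(\Pi f)\le\mathcal E_\mu(f)$.*

*Proof.* By (F2),
$$\mathbb E\big[(f(xX_{n+1})-f(xX_n))^2\big]\le2r_\mu^n\,\mathcal E_\mu(f).$$
This gives the convergence and the estimate.

The series $\Delta f=\sum_g\mu(g)\nabla_gf$ converges absolutely in $\ell^2(\Gamma)$. Telescoping gives
$$\Pi f-f=\sum_{n\ge0}P^n\Delta f\in\ell^2(\Gamma),$$
and hence $\Delta\Pi f=0$. For $\varphi\in\ell^2(\Gamma)$ we have $\mathcal E_\mu(\Pi f,\varphi)=-\langle\Delta\Pi f,\varphi\rangle=0$. So $\Pi f$ is orthogonal to $f-\Pi f$, which gives the last inequality. $\square$

**Proposition 4.2.** *Assume $(*)$. Restriction to $\partial\Gamma$ extends from $\mathcal A_\mu$ to a bounded operator $\operatorname{Tr}:\mathcal F_\mu\to L^2(\nu)$. It commutes with truncations, its range is $B_\mu$, and its kernel is $\ell^2(\Gamma)$. Moreover, $Q_\mu(\operatorname{Tr}f)\le\mathcal E_\mu(f)$.*

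*Proof.* For $f\in\mathcal A_\mu$ we have $L_xf=f(xX_\infty)$, so Lemma 4.1 gives $\|f\|_{L^2(\nu)}\le C\|f\|_\mu$. By Corollary 3.4, the operator extends to $\mathcal F_\mu$. By continuity, the identities
$$L_of=(\operatorname{Tr}f)(X_\infty),\qquad\Pi f=H\operatorname{Tr}f$$
extend as well.

The first identity shows that $\operatorname{Tr}$ commutes with truncations and vanishes on $\ell^2(\Gamma)$. The second shows that $\operatorname{Tr}f\in B_\mu$, with the stated energy bound. It also shows that $\operatorname{Tr}f=0$ implies $f\in\ell^2(\Gamma)$.

Finally, if $u\in B_\mu$, then $Hu(X_n)=\mathbb E[u(X_\infty)\mid X_1,\dots,X_n]$ converges to $u(X_\infty)$. Hence $\operatorname{Tr}Hu=u$. $\square$

**The form $Q_\mu$.** Convergence $u_n\to u$ in $L^2(\nu)$ implies $Hu_n\to Hu$ pointwise. So $Q_\mu$ is lower semicontinuous by Fatou's lemma, and therefore closed. For $\phi(t)=(0\vee t)\wedge1$ and $u\in B_\mu$, we have $\phi(u)=\operatorname{Tr}\phi(Hu)$. Hence
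$$Q_\mu(\phi(u))\le\mathcal E_\mu(\phi(Hu))\le Q_\mu(u),$$
so the form is Markovian.

By Corollary 3.4 and Proposition 4.2, $\mathcal A_\mu|_{\partial\Gamma}$ is dense in $B_\mu$ for the form norm. In particular, $B_\mu$ lies in the closed subspace $L^2(Z,\pi_*\nu)$ of $L^2(\partial\Gamma,\nu)$. The same algebra is uniformly dense in $C(Z)$. Thus $Q_\mu$ is densely defined and regular on $L^2(Z,\pi_*\nu)$.

**The form $Q_d$.** It is Markovian, and it is closed by Fatou's lemma. Theorem C applied to $G_d$, together with (F3), shows that $\mathcal A|_{\partial\Gamma}$ is dense in $B_d$ for the seminorm $Q_d^{1/2}$. The kernel $d^{-2q}$ is bounded below, so $Q_d(u)$ controls the variance of $u$. Adjusting additive constants therefore gives density in the form norm. Since $\mathcal A|_{\partial\Gamma}$ is uniformly dense in $C(Z)$, regularity on $L^2(Z,\pi_*\mathcal H_d)$ follows as before. $\square$

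## 5. Proof of Theorem B(2)

If $b_1^{(2)}(\Gamma)=0$, then by (F5) every function in $\mathcal A$ is constant on $\partial\Gamma$. So $Z$ is a point, and $B_\mu,B_d$ consist of constants by part (1).

Conversely, suppose that $Z$ is a point. Part (1) and Proposition 4.2, applied to simple random walk, give $\mathcal D=\ell^2(\Gamma)+\mathbb R$. So $b_1^{(2)}(\Gamma)=0$.

From now on assume that $Z$ has at least two points. The union of the nontrivial equivalence classes is $N=\bigcup_kN_k$, where
$$N_k=\{\xi\in\partial\Gamma:\ \rho(\xi,\eta)\ge1/k\text{ for some }\eta\sim\xi\}$$
is compact. The map $\pi$ restricts to a homeomorphism from $\partial\Gamma\setminus N$ onto $Z\setminus\pi(N)$. It therefore suffices to prove that $\nu(N)=\mathcal H_d(N)=0$.

Relations (2.1) and (2.2) extend to $\overline\Gamma$, up to additive and multiplicative constants respectively. In particular,
$$(g^{-1}|g^{-1}\eta)_o=|g|-(g|\eta)_o+O(1).$$
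Consequently, if $g_n\to\xi\in\partial\Gamma$ and the points $\eta_n\in\partial\Gamma$ stay outside a neighbourhood of $\xi$, then
$$\rho(g_n^{-1},g_n^{-1}\eta_n)\to0.\tag{5.1}$$

**Harmonic measure.** First, $\pi_*\nu$ has no atoms. Otherwise, by stationarity, its atoms of maximal mass would form a finite $\Gamma$-invariant set. A subgroup of finite index would then preserve a fibre of $\pi$. Such a subgroup acts minimally on $\partial\Gamma$, so $Z$ would be a point.

Let $\hat\rho$ be the pullback to $\overline\Gamma$ of a metric on $\widehat\Gamma$. On the event $\{X_\infty\in N\}$ there is $\eta\ne X_\infty$ with $\eta\sim X_\infty$. Invariance of $\sim$ and (5.1) give, on this event,
$$\hat\rho(X_n^{-1},X_n^{-1}X_\infty)=\hat\rho(X_n^{-1},X_n^{-1}\eta)\to0.$$
By symmetry of $\mu$ and independence of the increments, the pair $(X_n^{-1},X_n^{-1}X_\infty)$ has law $\mu^{*n}\otimes\nu$. This converges weakly to $\nu\otimes\nu$. Fatou's lemma and the portmanteau theorem yield
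$$\nu(N)\le(\nu\otimes\nu)\{\hat\rho\le t\}\qquad\text{for every }t>0.$$
The right side tends to $0$ as $t\to0$, because $\pi_*\nu$ has no atoms.

**Hausdorff measure.** Since $d$ is Ahlfors regular and quasisymmetric to $\rho$, the measure $\mathcal H_d$ is doubling for $\rho$. Suppose that $\mathcal H_d(N_k)>0$, and let $\xi$ be a Lebesgue density point of $N_k$. Let $g_n$ be the vertex of length $n$ on a geodesic ray from $o$ to $\xi$. Pass to a subsequence along which $g_n^{-1}\to\zeta\in\partial\Gamma$.

Fix $\alpha\in\partial\Gamma\setminus\{\zeta\}$. Then
$$(g_n\alpha|g_n)_o=n-(\alpha|g_n^{-1})_o+O(1)=n+O(1),$$
so $\rho(g_n\alpha,\xi)=O(e^{-\varepsilon n})$. By density and doubling, there are $\beta_n\in N_k$ with $e^{\varepsilon n}\rho(\beta_n,g_n\alpha)\to0$. Hence $\beta_n\to\xi$. Moreover $g_n^{-1}\beta_n\to\alpha$, because
$$(g_n^{-1}\beta_n|\alpha)_o\ge(\beta_n|g_n\alpha)_o-n\to\infty.$$

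Choose $\eta_n\sim\beta_n$ with $\rho(\eta_n,\beta_n)\ge1/k$. By (5.1), $g_n^{-1}\eta_n\to\zeta$. Since $\sim$ is closed and invariant, $\alpha\sim\zeta$. As $\alpha$ was arbitrary, $Z$ is a point, which is a contradiction. $\square$

## 6. Proof of Theorem A

The next statement is essentially due to Bourdon and Kleiner. We include a hole-filling argument for the endpoint, so that only the equality of exponents in (F4) is needed.

**Lemma 6.1.** *The algebra $\mathcal A$ separates the points of $\partial\Gamma$ if and only if $\operatorname{Confdim}\partial\Gamma<2$.*

*Proof.* If $d\in J$ has dimension $q<2$, then $d^{2-2q}$ is integrable for $\mathcal H_d\otimes\mathcal H_d$. So the $d$-Lipschitz functions belong to $B_d$, and $\mathcal A$ separates points by (F3).

Conversely, suppose that $\mathcal A$ separates points. We show that $V\subset\mathcal D_p(\Gamma)$ for some $p<2$.

*Cutoff functions.* Take a finite $\frac1{32}$-net $\{a_i\}$ in $(\overline\Gamma,\rho)$. By Stone–Weierstrass and truncation, there are $\psi_i\in\mathcal A$ with values in $[0,1]$ such that $\psi_i=0$ where $\rho(a_i,\cdot)\le\frac1{16}$, and $\psi_i=1$ where $\rho(a_i,\cdot)\ge\frac18$.

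For $z\ne o$, choose $i$ with $\rho(a_i,z^{-1})\le\frac1{32}$ and put $\varphi_z=\lambda_z\psi_i$. Since $(z^{-1}|z^{-1}x)_o=(o|x)_z$, relations (2.1) and (2.2) give constants $C,r$, independent of $z$, such that:

- $D(\varphi_z)\le C$;
- $\varphi_z(x)=1$ if $z$ lies on a geodesic $[o,x]$;
- $\varphi_z(x)\ne0$ implies $(z|x)_o\ge|z|-r$.

*A competitor.* Fix $s\in S$, and put $v=v_s$. Fix integers $L\ge2(r+\delta+1)$ and $n>2L$. The function $\Phi=\sum_{|z|=n}\varphi_z$ is at least $1$ on $\{|x|\ge n\}$. Define
$$w(x)=v(x)\ \text{ if }|x|<n,\qquad w(x)=\frac1{\Phi(x)}\sum_{|z|=n}v(z)\varphi_z(x)\ \text{ if }|x|\ge n.$$
Let $m_z$ be the oscillation of $v$ on $B(z,2L)$.

For $|x|\ge n$, let $x'$ be the vertex of length $n$ on a geodesic $[o,x]$. If $|z|=n$ and $\varphi_z$ is nonzero at $x$ or at a neighbour of $x$, then $(z|x')_o\ge n-r-1-\delta$. Hence $z\in B(x',L)$.

For neighbours $x,y$ of length at least $n$, we have
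$$w(x)-w(y)=\frac1{\Phi(x)}\sum_{|z|=n}(v(z)-w(y))(\varphi_z(x)-\varphi_z(y)).$$
Only boundedly many terms are nonzero, and in each of them $|v(z)-w(y)|\le m_z$. Therefore
$$(w(x)-w(y))^2\le C\sum_{|z|=n}m_z^2(\varphi_z(x)-\varphi_z(y))^2.$$
For neighbours with $|x|=n$ and $|y|=n-1$, we have $|w(x)-w(y)|\le m_x$.

*Decay.* Let $T_n$ be the energy of $v$ on the edges having an endpoint of length at least $n$. The function $v$ is a minimizer for $\{o,s\}$, so comparison with $w$ gives
$$T_{n+2L+1}\le T_n\le C\sum_{|z|=n}m_z^2\le C'(T_{n-2L}-T_{n+2L+1}).$$
It follows that $T_n\le Ce^{-cn}$ for some $c>0$. By Hölder's inequality,
$$\|dv\|_p^p\le\sum_nT_n^{p/2}|S|^{(n+1)(1-p/2)}<\infty$$
when $p<2$ is close enough to $2$.

Thus $V\subset C(\overline\Gamma)\cap\mathcal D_p(\Gamma)$, and $V$ separates boundary points by Proposition 3.3. Restrict these functions to a one-ended vertex group $\Lambda$ as in (F4). By quasiconvexity, the restrictions extend continuously to $\overline\Lambda$ and separate $\partial\Lambda$. They lie in $\mathcal D_p(\Lambda)$ because $\nabla_gf\in\ell^p$ for all $f\in\mathcal D_p(\Gamma)$ and $g\in\Gamma$. Now (F4) gives $\operatorname{Confdim}\partial\Gamma\le p<2$. $\square$

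**Proof of Theorem A.** If both conditions hold, then $(*)$ holds and $Z=\partial\Gamma$ by Lemma 6.1. Regularity follows from Theorem B(1).

Conversely, suppose that $Q_\mu$ is regular on $\partial\Gamma$. Then $B_\mu\cap C(\partial\Gamma)$ separates points. By (F1), the harmonic extensions of these functions lie in $\mathcal A_\mu$. So $\mathcal A_\mu$ separates the points of $\overline\Gamma$. Since $\mathcal A_\mu\subset\mathcal A$, Lemma 6.1 gives $\operatorname{Confdim}\partial\Gamma<2$.

By compactness, there are $f_1,\dots,f_k\in\mathcal A_\mu$ such that
$$\sum_i(f_i(a)-f_i(b))^2\ge1\qquad\text{whenever }a,b\in\overline\Gamma\text{ and }\rho(a,b)\ge\tfrac14.$$
Let $g\ne o$. Each vertex $z$ of a geodesic $[o,g]$ satisfies $(z^{-1}|z^{-1}g)_o=0$, so $\rho(z^{-1},z^{-1}g)\ge\frac14$. Summing over these vertices gives $\sum_i\|\nabla_gf_i\|_2^2\ge|g|$. Hence
$$\sum_g\mu(g)|g|\le2\sum_i\mathcal E_\mu(f_i)<\infty.\qquad\square$$

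## 7. Proof of Theorem B(3)

Put $\mathcal F=\mathcal F_\mu\cap L^2(\omega)$ and $\hat\nu=\pi_*\nu$. The form $(\mathcal E_\mu,\mathcal F)$ is Markovian, and it is closed by Fatou's lemma. Since $\omega(o)>0$, its form norm dominates a multiple of $\|\cdot\|_\mu$.

**Regularity.** We use the following fact: if $f\in\mathcal F_\mu$, $f_n\to f$ pointwise and $\limsup\mathcal E_\mu(f_n)\le\mathcal E_\mu(f)$, then $\mathcal E_\mu(f_n-f)\to0$. Indeed, the gradients converge weakly and their norms converge.

This fact shows that the truncations of any $f\in\mathcal F_\mu$ converge to $f$ in energy. So bounded functions are dense in $\mathcal F$. Together with Fatou's lemma, it also shows that the extended Dirichlet space is $\mathcal F_\mu$.

Let $f\in\mathcal F$ satisfy $|f|\le M$. By Corollary 3.4, choose $f_n\in\mathcal A_\mu$ converging to $f$ in $\|\cdot\|_\mu$, and truncate them to $[-M,M]$. The truncations converge to $f$ in energy by the fact above, and in $L^2(\omega)$ by bounded convergence. Thus $\mathcal A_\mu$ is dense in $\mathcal F$. It is also dense in $C(\widehat\Gamma)$, so the form is regular. It is recurrent because $1\in\mathcal F$ has zero energy.

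**The process until it hits $Z$.** Let $W$ be the associated Hunt process. Its part on the open set $\Gamma$ has a regular Dirichlet form with the finitely supported functions as a core [FOT, Theorem 4.4.3]. This is the form of the minimal Markov chain with generator $\omega^{-1}\Delta$, which is the $\mu$-walk with the stated holding times.

Started at $x$, this chain has a lifetime $\zeta$ with expectation
$$\sum_n\mathbb E[\omega(xX_n)]\le\frac{\omega(\Gamma)}{1-r_\mu}<\infty.$$
Its jump times increase to $\zeta$. Quasi-left-continuity of $W$ gives $W_\zeta=\pi(xX_\infty)$.

**The trace.** For $f\in\mathcal F\cap C(\widehat\Gamma)=\mathcal A_\mu$, Proposition 4.2 gives $\int|f|\,d\hat\nu\le C\|f\|_\mu$. So $\hat\nu$ has finite energy integral, and it is therefore smooth.

Let $\tilde f$ denote a quasi-continuous version of $f\in\mathcal F_\mu$. We claim that
$$\tilde f=\operatorname{Tr}f\qquad\hat\nu\text{-almost everywhere}.\tag{7.1}$$
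For bounded $f$, take the continuous approximations constructed above. A subsequence converges quasi-everywhere to $\tilde f$ [FOT, Theorem 2.1.4], while the traces converge to $\operatorname{Tr}f$ in $L^2(\hat\nu)$. This proves (7.1) for bounded $f$. The general case follows by truncation.

If $\tilde f=0$ $\hat\nu$-almost everywhere, then $f\in\ell^2(\Gamma)$ by (7.1) and Proposition 4.2. The extension of $f$ by zero is then continuous, so $\tilde f=0$ quasi-everywhere on $Z$. Thus $Z$ is a quasi-support of $\hat\nu$ [FOT, Theorem 4.6.2].

Time-change $W$ by the additive functional with Revuz measure $\hat\nu$. By [FOT, Theorem 6.2.1], the Dirichlet form of the resulting process has domain
$$\{\tilde f|_Z:f\in\mathcal F_\mu\}\cap L^2(\hat\nu),$$
and it assigns to $\tilde f|_Z$ the energy of the function $x\mapsto\mathbb E_x[\tilde f(W_\zeta)]$. By (7.1) and Proposition 4.2, the domain is $B_\mu$. Since $x\nu\ll\nu$, the last function is $H\operatorname{Tr}f$. The trace form is therefore $Q_\mu$. $\square$

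## 8. Proof of Proposition D

Let $\mu_0$ be uniform on $S$, and let $c_n$ be the probability distribution on the positive integers proportional to $n^{-2}$. It has finite moments of every order $\alpha<1$ and an infinite first moment.

**Construction of $\mu'$.** Put $\mu'=\sum_nc_n\mu_0^{*n}$. This step law has the required moments.

Let $f\in\mathcal F_{\mu'}\subset\mathcal D$. By Lemma 4.1 for $\mu_0$, we can write $f=h+f_0$, where $h$ is $\mu_0$-harmonic and $f_0\in\ell^2(\Gamma)$. Then $h\in\mathcal F_{\mu'}$. Orthogonality of martingale increments, summed over all starting points, gives
$$\mathcal E_{\mu_0^{*n}}(h)=n\,\mathcal E_{\mu_0}(h).$$
Since $\sum nc_n=\infty$, the function $h$ is constant. So $\mathcal F_{\mu'}=\ell^2(\Gamma)+\mathbb R$. For $u\in B_{\mu'}$, it follows that $u(X_\infty)=\lim Hu(X_n)$ is constant.

**Construction of $\mu''$.** Enumerate the elements of infinite order as $\gamma_1,\gamma_2,\dots$. Choose $t_k\in(0,1)$ with $\sum_kt_k<b_1^{(2)}(\Gamma)$.

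Work temporarily with complex scalars. Let $U_k$ be right translation by $\gamma_k$ on $\ell^2(\Gamma)$. Let $p_k$ be its spectral projection for the arc centred at $1$ of normalized length $t_k$. Since $\gamma_k$ has infinite order, the spectral measure of $U_k$ at $\delta_o$ is Lebesgue measure. So $p_k$ has von Neumann trace $t_k$.

The map $f\mapsto p_k\nabla_{\gamma_k}f$ is bounded and equivariant on $\mathsf H$, so its kernel has codimension at most $t_k$. By (F5), the intersection of these kernels has dimension greater than $1$. It therefore contains some $f$ that is not the sum of a constant and an $\ell^2$ function.

We have $\nabla_{\gamma_k^n}f=(1+U_k+\dots+U_k^{n-1})\nabla_{\gamma_k}f$, and the geometric sums are bounded away from the arc. Hence
$$M_k:=\sup_n\|\nabla_{\gamma_k^n}f\|_2<\infty\qquad\text{for every }k.$$
Replacing $f$ by its real or imaginary part, we may assume that $f$ is real and $f\notin\ell^2(\Gamma)+\mathbb R$. This subspace is closed in $\mathcal D$, so after truncating at a high level we may also assume that $f$ is bounded. Neither operation increases $M_k$.

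Put $a_k=2^{-k-1}(1+M_k^2+|\gamma_k|)^{-1}$ for $k\ge1$, and $a_0=1-\sum_{k\ge1}a_k$. Define
$$\mu''=a_0\mu_0+\sum_{k,n\ge1}a_kc_n\,\frac{\delta_{\gamma_k^n}+\delta_{\gamma_k^{-n}}}2.$$
This step law has finite entropy and finite moments of every order $\alpha<1$, and $f\in\mathcal F_{\mu''}$. By Lemma 4.1, $\Pi f$ is a bounded nonconstant $\mu''$-harmonic function of finite energy. By (F1), it equals $Hu$ for some $u$, which is then a nonconstant element of $B_{\mu''}$.

Finally, let $u\in B_{\mu''}$ be continuous, so that $h=Hu$ is continuous on $\overline\Gamma$. Suppose that $u$ takes different values at the two fixed points of some $\gamma_k$. Then there are $c>0$ and $i_0$ such that
$$|h(\gamma_k^{n-i})-h(\gamma_k^{-i})|\ge c\qquad\text{for }i_0\le i\le n-i_0.$$
Thus $\|\nabla_{\gamma_k^n}h\|_2^2\ge c^2(n-2i_0)$. This forces $\mathcal E_{\mu''}(h)=\infty$, a contradiction. Pairs of fixed points are dense in $\partial\Gamma\times\partial\Gamma$ [Gr, §8.2], so $u$ is constant. $\square$
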